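\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Nonperturbative Green's operators and Weyl algebras on curved spacetimes with noncommutative time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the wave equation of a massive real scalar field on a curved Moyal--Weyl spacetime without expanding in the deformation parameter $\lambda$. Time is noncommutative and the metric has no symmetries, so the principal part of the equation is itself nonlocal in time. For metrics which approach the Minkowski metric rapidly and satisfy a positivity condition, retarded and advanced solutions exist and are unique up to finite-dimensional obstructions. Near the Minkowski metric there are no obstructions for any $\lambda\in(0,1]$. The field then has a Weyl $C^*$-algebra, and the formal Green's operators of Ohl and Schenkel are the asymptotic expansions of the exact ones.
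\end{abstract}

\section{Introduction}

Noncommutative (NC) deformations of a curved spacetime lead to nonlocal wave equations, and the algebraic quantization of such an equation requires Green's operators. Ohl and Schenkel \cite{OS} constructed them for Drinfel'd twist deformations as formal power series in $\lambda$. They named this restriction as the drawback of their approach, and noted that a convergent construction would give $C^*$-algebras of observables. The formal theory was developed further in \cite{SU,S1}. Convergent toy models, with a twist built from a Killing and a homothetic vector field, appear in \cite{S2}.

Nonperturbative results are also known for nonlocal \emph{potentials}. Borris and Verch \cite{BV} treated Moyal potentials with commutative time. For NC time, Lechner and Verch \cite{LV} obtained Green's operators for small perturbations with smooth compactly supported kernels. Fewster \cite{F} extended this to all but a discrete set of couplings. His perturbations act within a compact set and lose fewer derivatives than the Green's operators gain, which for a wave operator means less than one. Finster, Murro and Schmid \cite{FMS} studied potentials which are retarded, or small and of short time range. These results do not apply to the operator of \cite{OS} on a curved Moyal spacetime with NC time. There the \emph{metric} is $\star$-multiplied, so the perturbation has order two, is not confined to a compact set, and reaches arbitrarily far into the past and the future.

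In this work we construct the Green's operators of that operator at finite $\lambda$. The setting is narrower than the formal one of \cite{OS}: the manifold is $\R^d$, the twist is Moyal--Weyl, the field is massive and the metric is asymptotically flat. Within it we make no truncation or cutoff and assume no symmetry or analyticity. To our knowledge this is the first existence theorem of this kind in which NC time enters the principal part on a background without symmetries.

Left and right $\star$-multiplication act at the two ends of a dipole \cite{BS}, and we treat these ends as particles in a three-body problem. Our energy estimate uses weights which ignore one end whenever it is much closer to the curved region than the other. This device is adapted from $N$-body scattering theory \cite{Gr,Y}. Weights of variable order, and the Fredholm approach to propagators, come from the microlocal theory of local wave equations; see \cite{BVW} and, for a three-body calculus, \cite{BDG}.

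The paper is organized as follows. Section \ref{sec:op} introduces the deformed operator. Section \ref{sec:sol} states the results on its solutions, and Section \ref{sec:weyl} quantizes the field. We conclude in Section \ref{sec:conc}. The main proofs are in the appendices.

\section{\label{sec:op}Twist-deformed action functional and equation of motion operator}

Let $x=(t,\vec x)\in\R^d$ with $d\ge2$, let $\eta=\mathrm{diag}(-1,1,\dots,1)$, and choose units in which the mass is $1$. We write $\cS$ for Schwartz space, $\jb{y}=(1+|y|^2)^{1/2}$, $D=-i\partial$, and $|a|_N=\max_{|\alpha|\le N}\sup\jb{x}^N|\partial^\alpha a|$.

We use the twist $\exp(-\frac{i\lambda}{2}\Theta^{\mu\nu}\partial_\mu\otimes\partial_\nu)$ with $0<\lambda\le1$ and $\Theta$ real and antisymmetric. Throughout we assume that
\begin{equation}\label{eq:n}
n_\mu\Theta^{\mu\nu}=\delta^\nu_0\quad\text{for some covector } n .
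\end{equation}
Up to a Lorentz transformation, this says that the range of $\Theta$ contains a timelike vector. It holds for every invertible $\Theta$, and for $\Theta$ with the single independent component $\Theta^{01}\neq0$. No inertial time coordinate is then $\star$-central. For $a\in\cS$ the exact $\star$-product is
\begin{equation}\label{eq:star}
L_au(x):=(a\star u)(x)=(2\pi)^{-d}\int \hat a(k)\,e^{ikx}\,u(x+\tfrac\lambda2\Theta k)\,dk ,
\end{equation}
and $R_au:=u\star a$ is given by the same formula with $-\lambda$. Constants act by multiplication. Left and right multiplications commute. They have $L^2$-norm at most $(2\pi)^{-d}\|\hat a\|_{L^1}$ and are symmetric for real $a$.

Let $g^{\mu\nu}$ be an inverse Lorentzian metric and $\gamma\,d^dx$ a volume form, such that $g^{\mu\nu}-\eta^{\mu\nu}$ and $\gamma-1$ lie in $\cS$. We denote by $\varepsilon_N$ the largest seminorm $|\cdot|_N$ of these functions. The action of \cite{OS} is
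\[
S_\star[\Phi]=-\int(\partial_\mu\Phi\star g^{\mu\nu}\star\partial_\nu\Phi+\Phi\star\Phi)\star\gamma\;d^dx .
\]
Its variation is $-2\int\delta\Phi\,P_\lambda\Phi\,d^dx$ (see also \cite{SU}), where
\begin{gather}\label{eq:P}
P_\lambda=D_\mu A^{\mu\nu}D_\nu+B ,\\ \notag
A^{\mu\nu}=\tfrac12(L_{g^{\mu\nu}}R_\gamma+R_{g^{\mu\nu}}L_\gamma),\qquad B=\tfrac12(L_\gamma+R_\gamma).
\end{gather}
The operator $P_\lambda$ is symmetric, commutes with complex conjugation, and acts continuously on $\cS$ and $\cS'$. The scalar-valued operator of \cite{OS} is $-2R_\gamma^{-1}P_\lambda$; we work with $P_\lambda$ itself. Our hyperbolicity condition is that, for some $c\in(0,1]$ and as operators on $L^2$,
\begin{equation}\tag{H}
-A^{00}\ge c,\qquad (A^{ij})_{i,j\ge1}\ge c,\qquad B\ge c,\qquad \|A^{\mu\nu}\|\le 1/c .
\end{equation}

\begin{lemma}\label{lem:H}
If $\varepsilon_{d+1}$ is sufficiently small, then (H) holds with $c=\frac12$ for all $\lambda$. If $g^{00}<0$, $(g^{ij})>0$ and $\gamma>0$ everywhere, then (H) holds for all sufficiently small $\lambda$, however large the $\varepsilon_N$ are.
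\end{lemma}
\begin{proof}
The first claim follows from the norm bound for $L_a$ and $R_a$. For the second, let $G$ be one of $-g^{00}$, $(g^{ij})$, $\gamma$. Then $G\ge2c_1$ for some $c_1>0$, so $G=c_1+b^2$ with $b$ real, symmetric and equal to a constant plus a Schwartz function. Since $b\star b=b^2+O(\lambda)$ in $\cS$, we get $L_G,R_G\ge c_1/2$ for small $\lambda$. Products of commuting positive operators inherit the product of their lower bounds.
\end{proof}

\section{\label{sec:sol}Nonperturbative solutions of the deformed wave equation}

Since $P_\lambda$ does not preserve supports, we replace support conditions by decay conditions. We call $u\in\cS'$ \emph{retarded} if $\chi(t)u\in\cS$ for some smooth $\chi$ with $\chi=1$ for $t\ll0$ and $\chi=0$ for $t\gg0$. \emph{Advanced} distributions are defined by reflecting $t$.

Let $z=(x,\xi)\in\R^{2d}$. Let $Tu(z)=(\Omega_z,u)$ be the Gaussian coherent state transform, normalized to be an isometry on $L^2$. For a positive function $w(z)$ we put $\|u\|_w:=\|w\,Tu\|_{L^2}$. We say that $u$ \emph{decays rapidly on} $U\subseteq\R^{2d}$ if $\jb z^NTu\in L^2(U)$ for all $N$. Define
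\[
\cS_\pm:=\{u\in\cS':\ u\text{ decays rapidly on }\{\pm t<\kappa'\jb z\}\text{ for some }\kappa'>0\}.
\]
Equivalently, the Gabor wave front set \cite{RW} of $u$ lies in $\{\pm t>0\}$. We have $\cS_+\cap\cS_-=\cS$. Elements of $\cS_\pm$ are smooth and are Schwartz on every half space $\pm t\le t_0$ (see Appendix \ref{app:calc}). The space $\cS_{\rm sc}:=\cS_++\cS_-$ replaces the functions of spatially compact support. Finally, let $\cN_\pm:=\{u\in\cS_\pm:P_\lambda u=0\}$.

\begin{theorem}\label{th:fred}
Assume (H).
\begin{itemize}
\item[(i)] If $u$ is retarded (advanced) and $P_\lambda u\in\cS$, then $u\in\cS_+$ ($u\in\cS_-$).
\item[(ii)] The spaces $\cN_\pm$ are finite-dimensional.
\item[(iii)] For $f\in\cS$, the equation $P_\lambda u=f$ has a solution in $\cS_\pm$ if and only if $(v,f)=0$ for all $v\in\cN_\mp$.
\end{itemize}
\end{theorem}

If $\cN_+=\cN_-=0$, every $f\in\cS$ therefore has exactly one retarded solution $\Delta_{\lambda+}f$ and exactly one advanced solution $\Delta_{\lambda-}f$. By uniqueness, these Green's operators satisfy
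\begin{equation}\label{eq:green}
P_\lambda\circ\Delta_{\lambda\pm}=\mathrm{id}_\cS,\qquad
\Delta_{\lambda\pm}\circ P_\lambda|_\cS=\mathrm{id}_\cS,\qquad
\Delta_{\lambda\pm}\cS\subseteq\cS_\pm .
\end{equation}
We write $t_\pm=\max(\pm t,0)$.

\begin{theorem}\label{th:small}
There are $N_0$ and $\varepsilon_*>0$, depending only on $d$ and $\Theta$, with the following property. If $\varepsilon_{N_0}\le\varepsilon_*$, then (H) holds and $\cN_\pm=0$ for every $\lambda\in(0,1]$. Hence the Green's operators \eqref{eq:green} exist and are unique. For every $k\in\mathbb N$ there are $N$ and $C$, independent of $\lambda$, such that
\begin{equation}\label{eq:bound}
\|\Delta_{\lambda\pm}f\|_{\jb z^k\jb{t_\pm}^{-N}}\le C\lambda^{-k}|f|_N\qquad\text{for all }f\in\cS .
\end{equation}
\end{theorem}

We take $\varepsilon_*$ so small that $g$ is globally hyperbolic. Suppose that $g^{\mu\nu}-\eta^{\mu\nu}$ and $\gamma-1$ have compact support. The Taylor series $\sum\lambda^nP_{(n)}$ of $P_\lambda$ then has compactly supported corrections, as required in \cite[Theorem 1]{OS}. Its formal Green's operators are given by
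\begin{equation}\label{eq:formal}
\Delta_{(n)\pm}=-\sum_{j=1}^n\Delta_{(0)\pm}\circ P_{(j)}\circ\Delta_{(n-j)\pm},
\end{equation}
where $\Delta_{(0)\pm}$ are the classical Green's operators of $P_{(0)}$. They satisfy $\mathrm{supp}\,\Delta_{(n)\pm}f\subseteq J_\pm(\mathrm{supp}f)$.

\begin{theorem}\label{th:asym}
Let $\varepsilon_{N_0}\le\varepsilon_*$, and let $g^{\mu\nu}-\eta^{\mu\nu}$, $\gamma-1$ and $f$ lie in $C_0^\infty(\R^d)$. Then, for every $N$,
\[
\Delta_{\lambda\pm}f=\sum_{n<N}\lambda^n\Delta_{(n)\pm}f+O(\lambda^N)\qquad\text{in }C^\infty(\R^d).
\]
In particular, $\Delta_{\lambda\pm}f$ vanishes to all orders in $\lambda$ outside $J_\pm(\mathrm{supp}f)$.
\end{theorem}

Theorems \ref{th:fred}--\ref{th:asym} are proven in Appendix \ref{app:proofs}. Next we consider the fundamental solution $\Delta_\lambda:=\Delta_{\lambda+}-\Delta_{\lambda-}$.

\begin{theorem}\label{th:exact}
If (H) holds and $\cN_\pm=0$, then the following sequence is an exact complex:
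\[
0\longrightarrow\cS\xrightarrow{P_\lambda}\cS\xrightarrow{\Delta_\lambda}\cS_{\rm sc}\xrightarrow{P_\lambda}\cS_{\rm sc}.
\]
\end{theorem}
\begin{proof}
We follow the classical argument \cite[Theorem 3.4.7]{BGP}. By \eqref{eq:green} the sequence is a complex and $P_\lambda$ is injective on $\cS$. If $\Delta_\lambda f=0$, then $\Delta_{\lambda+}f\in\cS_+\cap\cS_-=\cS$, so $f\in P_\lambda\cS$. Now let $P_\lambda(u_++u_-)=0$ with $u_\pm\in\cS_\pm$. Since $P_\lambda$ preserves $\cS_\pm$ (Appendix \ref{app:calc}), the function $f:=P_\lambda u_+=-P_\lambda u_-$ lies in $\cS$. Uniqueness gives $u_\pm=\pm\Delta_{\lambda\pm}f$, so $u_++u_-=\Delta_\lambda f$.
\end{proof}

Global hyperbolicity of $g$, the only condition on the metric in the formal theory, does not suffice at finite $\lambda$.

\begin{proposition}
Let $\Theta$ be invertible and $\lambda>0$. There is a globally hyperbolic metric with $g^{\mu\nu}-\eta^{\mu\nu}\in\cS$ and $\gamma=\sqrt{|g|}$ for which $P_\lambda$ is not injective on $\cS$.
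\end{proposition}
\begin{proof}
In suitable linear coordinates $\star$ is the Weyl product. Let $\Pi_j\in\cS$ be the real symbols of the spectral projections of the isotropic oscillator \cite{GV}. Here $\Pi_0$ is a positive Gaussian, and $\star$-multiplication by a coordinate changes the level $j$ by $\pm1$. Put $\Pi=\Pi_1+\Pi_2+\Pi_3$. For large $C$ the function $\gamma=1-\Pi+C\Pi_0$ is positive, and $\gamma\star\Pi=\Pi\star\gamma=0$. The metric $g_{\mu\nu}=\gamma^{2/d}\eta_{\mu\nu}$ is globally hyperbolic and has volume density $\gamma$. Derivatives are $\star$-commutators with linear functions, so $\Pi\star v=v=v\star\Pi$ for $v=\Pi_2$ and for $v=\partial_\mu\Pi_2$. Thus $L_\gamma v=R_\gamma v=0$ for these $v$, and \eqref{eq:P} gives $P_\lambda\Pi_2=0$.
\end{proof}

\section{\label{sec:weyl}Deformed symplectic vector space and $C^*$-algebra of field observables}

Assume (H) and $\cN_\pm=0$. By uniqueness, $\Delta_{\lambda\pm}$ commute with complex conjugation. We define
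\[
V_\lambda:=\cS(\R^d,\R)/P_\lambda\cS(\R^d,\R),\qquad \omega_\lambda([f],[h]):=\int f\,\Delta_\lambda h\;d^dx\in\R .
\]
The symmetry \eqref{eq:sym} below gives
\[
(f,\Delta_{\lambda\pm}h)=(P_\lambda\Delta_{\lambda\mp}f,\Delta_{\lambda\pm}h)=(\Delta_{\lambda\mp}f,h).
\]
Hence $\omega_\lambda$ is antisymmetric and well defined. If $\omega_\lambda(\cdot,[h])=0$, then $\Delta_\lambda h=0$, so $[h]=0$ by Theorem \ref{th:exact}. Every real symplectic vector space has a Weyl $C^*$-algebra, which is unique up to $*$-isomorphism \cite[Section 4.2]{BGP}. We obtain:

\begin{corollary}
Under the hypothesis of Theorem \ref{th:small}, for every $\lambda\in(0,1]$ there is a $C^*$-algebra, unique up to $*$-isomorphism, generated by unitaries $W(v)$, $v\in V_\lambda$, with
\[
W(v)W(v')=e^{-i\omega_\lambda(v,v')/2}\,W(v+v').
\]
In the situation of Theorem \ref{th:asym}, the asymptotic expansion of $\omega_\lambda$ on test functions is the formal symplectic form defined by \eqref{eq:formal}.
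\end{corollary}

\section{\label{sec:conc}Conclusions and outlook}

On asymptotically flat Moyal spacetimes with NC time and metric close to $\eta$, the Green's operators, the exact sequence and the symplectic space of \cite{OS} exist at finite $\lambda$. For compactly supported perturbations, the formal series describes them to all orders. For large metrics satisfying (H), the same construction works up to finitely many obstructions.

We have not decided whether $\cN_\pm$ can be nonzero when (H) holds. Massless fields, lightlike $\Theta$ and position-dependent twists are not covered. It is also open whether the formal isomorphism with the commutative theory \cite{S1} has a natural counterpart at finite $\lambda$.

\appendix

\section{\label{app:calc}Symbol calculus}

We write $P=P_\lambda$. A \emph{weight} is a positive function with $w(z)\le C\jb{z-z'}^Nw(z')$. Let $H(w)=\{u\in\cS':\|u\|_w<\infty\}$. Let $S(w)$ be the space of symbols all of whose derivatives are $O(w)$, and let $\Op$ denote Weyl quantization. We use the following standard facts \cite{G1,G2,Z}. Each bound in them depends only on the constants $C,N$ of the weights and on finitely many seminorms.

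\begin{itemize}
\item[(F1)] $\cS$ is dense in $H(w)$, and the dual of $H(w)$ is $H(1/w)$. The spaces $H(\jb z^N)$, $N\in\mathbb Z$, have intersection $\cS$ and union $\cS'$. The inclusion $H(w)\subseteq H(w')$ is compact if $w'/w\to0$ at infinity.
\item[(F2)] If $a\in S(w)$, then $|(\Omega_z,\Op(a)\Omega_{z'})|\le C_Nw(z)\jb{z-z'}^{-N}$ for all $N$. Hence $\Op(a):H(ww')\to H(w')$ is bounded.
\item[(F3)] The Weyl products $\#_\tau$ with Planck constant $\tau\in[-1,1]$ are uniformly continuous as maps $S(w_1)\times S(w_2)\to S(w_1w_2)$. The values $\tau=1,0,-1$ give composition, the pointwise product and opposite composition, and
\[
\partial_\tau(a\#_\tau b)=\tfrac1{2i}\textstyle\sum_\mu(\partial_{\xi_\mu}a\,\#_\tau\,\partial_{x^\mu}b-\partial_{x^\mu}a\,\#_\tau\,\partial_{\xi_\mu}b).
\]
\item[(F4)] (Beals) If an element of $\Op\,S(1)$ is invertible on $L^2$, its inverse lies in $\Op\,S(1)$. The bounds also involve the norm of the inverse.
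\end{itemize}

By (F2), the operators in $\Op\,S(w)$ preserve $\cS_\pm$. A cutoff $\chi(t)$ as in Section \ref{sec:sol} satisfies $\chi\in S(\jb{t_+}^{-N})$ and $1-\chi\in S(\jb{t_-}^{-N})$ for all $N$. Hence (F2) also shows two things: $\chi\cS_+\subseteq\cS$, and a retarded $u$ decays rapidly on $\{t<-\kappa'\jb z\}$ for every $\kappa'>0$.

The pairing $(v,u):=\int\overline{Tv}\,Tu$ converges for $v\in\cS_-$ and $u\in\cS_+$, and
\begin{equation}\label{eq:sym}
(v,Pu)=(Pv,u).
\end{equation}
Indeed, both sides equal $\iint\overline{Tv(z)}\,(\Omega_z,P\Omega_{z'})\,Tu(z')$. This integral converges absolutely by (F2), because $|z-z'|\ge\kappa'(\jb z+\jb{z'})$ wherever neither $Tv(z)$ nor $Tu(z')$ decays rapidly.

The ends of the dipole are
\[
X=x-\tfrac\lambda2\Theta\xi,\qquad Y=x+\tfrac\lambda2\Theta\xi .
\]
By \eqref{eq:star} and \eqref{eq:n},
\begin{gather*}
L_a=\Op(a(X)),\qquad R_a=\Op(a(Y)),\qquad \xi_0=n\cdot(Y-X)/\lambda,\\
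\{X^\mu,Y^\nu\}=0,\qquad\{X^\mu,X^\nu\}=-\lambda\Theta^{\mu\nu}.
\end{gather*}
On functions of $(X,Y)$ we have $\partial_x=\partial_X+\partial_Y$. Fix a scale $r\ge1$ and put
\[
|X|_r=(r^2+|X|^2)^{1/2},\qquad\Lambda=(r^2+|X|^2+|Y|^2)^{1/2}.
\]
The functions $\Lambda$, $\jb X$, $\jb Y$ are weights, uniformly in $r$ and $\lambda$. So is any $w$ with $|\log w|\le C(1+\log\Lambda)$ and $|\nabla_z\log w|\le C\Lambda^{-1/2}$. To see this, use the gradient bound when $|z-z'|$ is at most a small multiple of $\Lambda(z)^{1/2}$. Otherwise use $\Lambda(z)+\Lambda(z')\le C\jb{z-z'}^2$.

Put $\vartheta=\Lambda^{-3/4}+\jb\xi^{-1}$, and let $\Sigma(w)\subseteq S(w)$ consist of the symbols with
\[
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,w\,\Lambda^{-3|\alpha|/4}\vartheta^{|\beta|}.
\]
We call $E$ a \emph{coefficient} if it is $1$, $L_b$, $R_b$ or $L_bR_{b'}$, with $b,b'$ among $g^{\mu\nu}-\eta^{\mu\nu}$ and $\gamma-1$. Its symbol $\mathsf E$ is $1$, $b(X)$, $b(Y)$ or $b(X)b'(Y)$. The operators $A^{\mu\nu}$ and $B$ are linear combinations of coefficients.

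\begin{lemma}\label{lem:prod}
Let $a_j\in\Sigma(w_j)$. A product, in any order, of $\Op(a_1),\dots,\Op(a_k)$ and one coefficient $E$ equals $\Op(\mathsf E\,a_1\cdots a_k)$ modulo $\Op\,S(w_1\cdots w_k\Lambda^{-3/4})$. The bounds depend on $r$, $g$, $\gamma$ only through upper bounds for the numbers $r\varepsilon_N$, and they are independent of $\lambda$.
\end{lemma}
\begin{proof}
Integrate (F3) over $\tau$. For two factors from the classes $\Sigma$, the remainder contains an $x$-derivative and so gains $\Lambda^{-3/4}$. The first derivatives of $\mathsf E$ lie in $S(\jb X^{-1}+\jb Y^{-1})$, with seminorms $O(\varepsilon_N)$. Since $\Lambda\le Cr\jb\xi\min(\jb X,\jb Y)$, we have $(\jb X^{-1}+\jb Y^{-1})\vartheta\le Cr\Lambda^{-3/4}$. Thus $E\,\Op(a)$ and $\Op(a)E$ both equal $\Op(\mathsf Ea)$ up to the stated error. Now move $E$ to the left, multiply the remaining factors, and then multiply by $E$.
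\end{proof}

\begin{lemma}\label{lem:ell}
Assume (H). There is a set $\Gamma\subseteq\R^{2d}$, on which $\jb z\le C\Lambda/\lambda$, with the following property. If two weights satisfy $w\le w'$ on $\Gamma$, then
\[
\|u\|_w\le C\big(\|Pu\|_{w\jb\xi^{-2}}+\|u\|_{w'}\big)\qquad\text{for all }u\in\cS'.
\]
For fixed $c$, the constants are independent of $\lambda$.
\end{lemma}
\begin{proof}
By (H) and the Cauchy--Schwarz inequality, $P\ge\frac c2\jb D^2-C_0D_0^2$ on $\cS$ for some $C_0$. Let $\chi(\xi)\in[0,1]$ be a smooth function of $y=C_0\xi_0^2/\jb\xi^2$, equal to $0$ for $y\le c/8$ and to $1$ for $y\ge c/4$. Then
\[
P':=P+C_0D_0^2\chi(D)\ge\tfrac c4\jb D^2 .
\]
By (F4), applied to $\jb D^{-1}P'\jb D^{-1}$, the operator $P'$ has an inverse $Z\in\Op\,S(\jb\xi^{-2})$. Let $\Gamma=\{\xi\in\mathrm{supp}\,\chi\}$. On $\Gamma$ we have $\jb\xi\le C|\xi_0|\le C\Lambda/\lambda$, while $|x|\le\Lambda$ everywhere. Since $\xi_0^2\chi\in S(\jb\xi^2w'/w)$, the claim follows from $u=Z(Pu+C_0D_0^2\chi(D)u)$ and (F2).
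\end{proof}

\section{\label{app:energy}The energy estimate}

Assume (H), and put $\kappa=c^2/(24d^2)$ and $s_0=\kappa/40$. Fix $\delta>0$ with $\delta\le s_0/12$ and $2\delta|n||\Theta|\le\kappa$.

\paragraph{Flattened coordinates.}
Choose a smooth $\alpha:[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\delta,\infty)$ and satisfies $|s\alpha'(s)|\le\delta$. This is possible because $\int_0 ds/s$ diverges. Define
\begin{gather*}
\tilde X=\alpha(|X|_r/|Y|_r)\,X,\qquad \tilde Y=\alpha(|Y|_r/|X|_r)\,Y,\\
\tilde t=\tfrac12(\tilde X^0+\tilde Y^0),\qquad
\tilde\Lambda=(r^2+|\tilde X|^2+|\tilde Y|^2)^{1/2},\qquad
\zeta=n\cdot(\tilde Y-\tilde X)/\lambda .
\end{gather*}
We call a function of $(X,Y)$ \emph{flat} if, for some $\delta'>0$, its $X$-gradient vanishes where $|X|_r<\delta'|Y|_r$ and its $Y$-gradient vanishes where $|Y|_r<\delta'|X|_r$. The five functions just defined are flat.

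The $(X,Y)$-derivatives of order $k$ of $\tilde X$ and $\tilde Y$ are $O(\Lambda^{1-k})$, uniformly in $r$. More precisely, with $s=|X|_r/|Y|_r$,
\[
\partial_x\tilde X=\alpha(s)\,\mathbf 1+s\alpha'(s)\,X\otimes\Big(\frac X{|X|_r^2}-\frac Y{|Y|_r^2}\Big),
\]
and the last term has norm at most $2\delta$. At each point at least one of the two factors $\alpha$ equals $1$. Therefore
\begin{equation}\label{eq:tilde}
|\partial_x\tilde t-\theta\,dt|\le2\delta,\qquad|\partial_x\tilde\Lambda|\le2,\qquad|\tilde t-t|\le\delta\Lambda,\qquad\tfrac12\Lambda\le\tilde\Lambda\le\Lambda ,
\end{equation}
for a function $\theta$ with values in $[\frac12,1]$.

The difference $\zeta-\xi_0$ vanishes unless $|X|_r<\delta|Y|_r$ or $|Y|_r<\delta|X|_r$. In the first case $|X-\tilde X|\le\delta|Y|_r$ and $\Lambda/2\le|Y|_r\le2|Y-X|\le2\lambda|\Theta||\xi|$. The second case is symmetric. It follows that
\begin{equation}\label{eq:zeta}
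|\zeta-\xi_0|\le\kappa|\xi|,\qquad|\partial_x\zeta|\le\kappa K|\xi|/\Lambda,\qquad\zeta\in\Sigma(\jb\xi),\qquad\partial_x\zeta\in\Sigma(\jb\xi/\Lambda),
\end{equation}
where $K\ge1$ depends only on $d$, $\Theta$ and $c$.

\begin{definition}
A smooth real function $\varphi$ of $(X,Y)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\varphi|\le C_0(1+\log\Lambda)$, and $|\partial^\beta\varphi|\le C_\beta\Lambda^{-7|\beta|/8}$ for $\beta\ne0$;
\item[(A2)] $\varphi$ is flat;
\item[(A3)] $\sigma:=\partial_t\varphi\ge K/\Lambda$ and $|\nabla_{\vec x}\varphi|\le\kappa\sigma$.
\end{itemize}
The \emph{constants of} $\varphi$ are $C_0$, the $C_\beta$ and the flatness parameter $\delta'$. We put
\[
q_\varphi=\jb\xi\,\sigma^{1/2}e^{-\varphi},\qquad p_\varphi=\sigma^{-1/2}e^{-\varphi},\qquad w_\varphi=\jb\xi^2\Lambda\,e^{-\varphi}.
\]
\end{definition}

Since $\sigma\ge1/\Lambda$, (A1) gives $|\partial^\beta\partial_x\varphi|\le C\sigma\Lambda^{-3|\beta|/4}$ for $\beta\neq0$. Thus all real powers of $e^\varphi$ and $\sigma$ are weights and lie in their own class $\Sigma$, and $\partial_x\varphi\in\Sigma(\sigma)$.

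\paragraph{Admissible functions.}
Fix a smooth $\psi\ge0$ supported in $[s_0/2,s_0]$ with $\int\psi=1$. For $l>0$ let
\[
\varphi_l^\pm=l\int\operatorname{arcsinh}\Big(\frac{\tilde t\pm s\tilde\Lambda}r\Big)\psi(s)\,ds .
\]
These functions are flat. With $\tau=\tilde t/\tilde\Lambda$ and $\rho=\tilde\Lambda/r$, the integral equals $\int\operatorname{arcsinh}(\rho y)\,\psi(\pm(y-\tau))\,dy$. All its derivatives in $\tau$ and $\log\rho$ are $O(1+\log\rho)$. Hence $\partial^\beta\varphi_l^\pm=O(\Lambda^{-|\beta|}(1+\log\Lambda))$, and (A1) holds uniformly in $r$.

By \eqref{eq:tilde}, the function $F=\tilde t\pm s\tilde\Lambda$ satisfies $\partial_tF\ge\frac25$, $|\nabla_{\vec x}F|\le\frac\kappa{10}$ and $r^2+F^2\le2\Lambda^2$. Therefore
\[
\partial_t\varphi_l^\pm\ge\frac l{4\Lambda},\qquad|\nabla_{\vec x}\varphi_l^\pm|\le\frac\kappa4\,\partial_t\varphi_l^\pm .
\]
Since $|\partial_x\log\tilde\Lambda|\le4/\Lambda$, we can fix $l_0$, depending only on $\kappa$ and $K$, such that
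\[
\varphi_l^\pm\ \ (l\ge l_0),\qquad\varphi_*:=\varphi_{l_0}^++\varphi_{l_0}^-,\qquad\varphi_*\pm4\log\tilde\Lambda
\]
are all admissible, with constants independent of $r$ and $\lambda$. We write $\sigma_*,q_*,p_*,w_*$ for the weights of $\varphi_*$.

On the support of $\psi$ we have $s\tilde\Lambda\ge3\delta\Lambda$. So, for fixed $r$,
\begin{equation}\label{eq:orders}
\begin{gathered}
e^{|\varphi_l^\pm|}\le C\Lambda^l\ \text{ everywhere},\\
e^{-\varphi_l^+}\le C\Lambda^{-l}\ \text{ for }t\ge-\delta\Lambda,\qquad
e^{-\varphi_l^-}\ge C^{-1}\Lambda^{l}\ \text{ for }t\le\delta\Lambda .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\varphi$ be admissible. For all $u\in H(w_\varphi)$,
\begin{equation}\label{eq:energy}
\|u\|_{q_\varphi}\le C\big(\|Pu\|_{p_\varphi}+\|u\|_{q_\varphi\Lambda^{-3/8}}\big).
\end{equation}
The constant $C$ depends only on $d$, $\Theta$, $c$, the constants of $\varphi$, and an upper bound for $r^2\varepsilon_N$. Here $N$ depends only on $d$, $\Theta$, $c$ and the constants of $\varphi$.
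\end{lemma}
\begin{proof}
We drop the index $\varphi$. Both sides are continuous on $H(w)$, so we may take $u\in\cS$. Put
\[
W=e^{-2\varphi},\qquad a=W\zeta,\qquad M=\Op(a),\qquad M'=\Op(W\sigma),
\]
and $\mathcal K=i[P,M]+PM'+M'P$. Since $M,M'\in\Op\,S(pq)$ and $P$ is symmetric,
\begin{equation}\label{eq:upper}
(u,\mathcal Ku)\le C\|Pu\|_p\|u\|_q .
\end{equation}
We now bound $\mathcal K$ from below, starting from
\begin{equation}\label{eq:comm}
i[P,M]=\Op(\partial_\mu a)A^{\mu\nu}D_\nu+D_\mu A^{\mu\nu}\Op(\partial_\nu a)+iD_\mu[A^{\mu\nu},M]D_\nu+i[B,M].
\end{equation}

\emph{The nonlocal commutators.} Because $X$ is linear in $z$, (F3) shows that $[L_b,M]$ has the symbol
\[
\frac1{2i}\int_{-1}^1(\partial_\mu b)(X)\,\#_\tau\,\{X^\mu,a\}\,d\tau,\qquad\{X^\mu,a\}=-\Theta^{\mu\nu}\partial_{X^\nu}(\lambda a).
\]
The function $\lambda a=W\,n\cdot(\tilde Y-\tilde X)$ has $(X,Y)$-derivatives of order $k$ bounded by $CW\Lambda^{1-7k/8}$. Hence $\{X^\mu,a\}\in S(W\Lambda^{1/8})$. By flatness, this bracket is supported where $\Lambda\le C|X|_r\le Cr\jb X$. It therefore lies in $S(r^2\jb X^2W\Lambda^{-15/8})$. The factor $(\partial_\mu b)(X)$ lies in $S(\jb X^{-2})$, with seminorms $O(\varepsilon_N)$. Thus
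\[
[L_b,M]\in\Op\,S(W\Lambda^{-15/8})\subseteq\Op\,S(W\sigma\Lambda^{-3/4}),
\]
with bounds controlled by $r^2\varepsilon_N$. The same holds for $R_b$, and for $L_bR_{b'}$ by the Leibniz rule. So the last two terms of \eqref{eq:comm} lie in $\Op\,S(q^2\Lambda^{-3/4})$.

\emph{The main term.} Write $\partial_\nu a=W\sigma(-2\xi_0\delta^0_\nu+\jb\xi\beta_\nu)$, where
\[
\jb\xi\beta_\nu=-2(\zeta-\xi_0)\frac{\partial_\nu\varphi}\sigma-2\xi_0\Big(\frac{\partial_\nu\varphi}\sigma-\delta_\nu^0\Big)+\frac{\partial_\nu\zeta}\sigma .
\]
By \eqref{eq:zeta} and (A3), we have $\beta_\nu\in\Sigma(1)$ and $|\beta_\nu|\le5\kappa$. Let $\mathsf A^{\mu\nu}=\mathsf A^{\nu\mu}$ and $\mathsf B$ be the symbols of $A^{\mu\nu}$ and $B$. By Lemma \ref{lem:prod}, the symbol of $\mathcal K$ modulo $S(q^2\Lambda^{-3/4})$ is
\begin{multline*}
2\mathsf A^{\mu\nu}\xi_\mu\partial_\nu a+2W\sigma(\mathsf A^{\mu\nu}\xi_\mu\xi_\nu+\mathsf B)\\
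=2W\sigma\big(-\mathsf A^{00}\xi_0^2+\mathsf A^{ij}\xi_i\xi_j+\mathsf B+\mathsf A^{\mu\nu}\xi_\mu\beta_\nu\jb\xi\big).
\end{multline*}
Let $Q=\Op((W\sigma)^{1/2})$. A second application of Lemma \ref{lem:prod} gives, modulo $\Op\,S(q^2\Lambda^{-3/4})$,
\begin{equation}\label{eq:K}
\mathcal K\equiv2Q\big(-D_0A^{00}D_0+D_iA^{ij}D_j+B+D_\mu A^{\mu\nu}\Op(\beta_\nu)\jb D\big)Q .
\end{equation}

Put $v=\jb DQu$. By (H), the first three terms of \eqref{eq:K} contribute at least $2c\|v\|^2$ to $(u,\mathcal Ku)$. For the fourth term, note that $\beta'_\nu=(36\kappa^2-\beta_\nu^2)^{1/2}$ lies in $\Sigma(1)$, and that $\Op(\beta_\nu)^2+\Op(\beta_\nu')^2=36\kappa^2$ modulo $\Op\,S(\Lambda^{-3/4})$. Hence
\[
\|\Op(\beta_\nu)v\|\le6\kappa\|v\|+C\|v\|_{\Lambda^{-3/8}} .
\]
Since $12\kappa d^2/c=c/2$, the contribution of the fourth term has modulus at most $\frac c2\|v\|^2+C\|v\|\|v\|_{\Lambda^{-3/8}}$. Altogether,
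\begin{equation}\label{eq:lower}
(u,\mathcal Ku)\ge c\|v\|^2-C\|u\|^2_{q\Lambda^{-3/8}} .
\end{equation}
Finally, $\Op(1/q)\jb DQ=1$ modulo $\Op\,S(\Lambda^{-3/4})$, so $\|u\|_q\le C(\|v\|+\|u\|_{q\Lambda^{-3/4}})$. Combining this with \eqref{eq:upper} and \eqref{eq:lower} proves \eqref{eq:energy}.
\end{proof}

\section{\label{app:proofs}Proofs of Theorems \ref{th:fred}, \ref{th:small} and \ref{th:asym}}

The reflection $t\mapsto-t$, applied also to $\Theta$, $g$ and $\gamma$, preserves all hypotheses and constants. It exchanges $\cS_+$ with $\cS_-$ and $\varphi_*$ with $-\varphi_*$. Every statement below therefore has a mirror image, and we prove only one of the two. The scale $r$ is fixed unless stated otherwise.

\begin{lemma}\label{lem:reg}
Assume (H), and let $u\in\cS'$ satisfy $f:=Pu\in\cS$. Suppose that (a) $u$ is retarded, or (b) $u\in H(\Lambda^{-1/2}e^{-\varphi_*})$. Then $u\in\cS_+\cap H(w_*)$. For every $k$ there are $N$ and $C$, independent of $\lambda$ for fixed $c$, such that
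\begin{equation}\label{eq:reg}
\|u\|_{\jb z^k\jb{t_+}^{-N}}\le C\lambda^{-k}\big(|f|_N+\|u\|_{q_*}\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose $\kappa'\in(0,1)$, depending on $\lambda$, with $2\kappa'\jb z\le\delta\Lambda$ on $\Gamma$.

\emph{Step 1: $u\in H(w_{\varphi_0})$ for some admissible $\varphi_0$.}
In case (b) take $\varphi_0=\varphi_*+4\log\tilde\Lambda$. On $\Gamma$ we have $w_{\varphi_0}\le C_\lambda\Lambda^{-1}e^{-\varphi_*}$, so Lemma \ref{lem:ell} applies.

In case (a) take $\varphi_0=\varphi_l^+$ and
\[
w'=\jb z^{l+3}\jb{(t+\kappa'\jb z)_+}^{-2l}.
\]
By \eqref{eq:orders}, $w_{\varphi_0}\le C_\lambda w'$ on $\Gamma$. The distribution $u$ decays rapidly on $\{t<-\kappa'\jb z/2\}$, and $w'\le C\jb z^{3-l}$ on the complement. Since $u$ is tempered, $u\in H(w')$ for large $l$. Again Lemma \ref{lem:ell} applies.

\emph{Step 2: if $u\in H(w_{\varphi_0})$, then for every admissible $\varphi$,}
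\begin{equation}\label{eq:step2}
\|u\|_{q_\varphi}\le C\big(|f|_N+\|u\|_{q_{\varphi_0}}\big).
\end{equation}
For $j\ge1$ let $\varphi_j=\log(e^\varphi+j^{-1}e^{\varphi_0})$. The gradient of $\varphi_j$ is a convex combination of those of $\varphi$ and $\varphi_0$, which gives (A2) and (A3). Condition (A1) holds uniformly in $j$, because $\varphi\le\varphi_j\le\log(e^\varphi+e^{\varphi_0})$ and all derivatives of positive order of $y\mapsto\log(1+e^y)$ are bounded. Since $e^{-\varphi_j}\le je^{-\varphi_0}$, we have $u\in H(w_{\varphi_j})$. So \eqref{eq:energy} holds for $\varphi_j$, with a constant independent of $j$ and $\lambda$.

Choose $\Lambda_0$ so large that the part of the error term with $\Lambda\ge\Lambda_0$ can be absorbed on the left. On $\{\Lambda\le\Lambda_0\}$ we have $q_{\varphi_j}\le Cq_{\varphi_0}$. Moreover $p_{\varphi_j}\le\Lambda^{1/2}e^{-\varphi}$ everywhere. This proves \eqref{eq:step2} with $\varphi_j$ in place of $\varphi$. Fatou's lemma gives the limit $j\to\infty$.

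\emph{Step 3.} Apply \eqref{eq:step2} to $\varphi=\varphi_*-4\log\tilde\Lambda$. On $\Gamma$ we have $w_*\le C_\lambda q_\varphi$, so $u\in H(w_*)$ by Lemma \ref{lem:ell}. We may therefore take $\varphi_0=\varphi_*$ in \eqref{eq:step2}.

\emph{Step 4.} Let $l=\max(l_0,k+1)$ and $\varphi=\varphi_l^-$. For $\kappa''\in\{0,\kappa'\}$ put
\[
w=\jb z^k\jb{(t-\kappa''\jb z)_+}^{-(k+l+1)}.
\]
We compare $w$ with $q_\varphi$ on $\Gamma$, using \eqref{eq:orders}.
\begin{itemize}
\item Where $t\le\delta\Lambda$, we have $w\le C\lambda^{-k}\Lambda^k$ and $q_\varphi\ge C^{-1}\Lambda^{l-1}$.
\item Where $t>\delta\Lambda$, we have $t-\kappa''\jb z\ge\delta\Lambda/2$. Hence $w\le C\lambda^{-k}\Lambda^{-l-1}$, while $q_\varphi\ge C^{-1}\Lambda^{-l-1}$.
\end{itemize}
Thus $w\le C\lambda^{-k}q_\varphi$ on $\Gamma$. By Lemma \ref{lem:ell} and \eqref{eq:step2}, $\|u\|_w\le C\lambda^{-k}(|f|_N+\|u\|_{q_*})$. The choice $\kappa''=0$ gives \eqref{eq:reg}. The choice $\kappa''=\kappa'$, with $k$ arbitrary, gives $u\in\cS_+$.
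\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fred}]
Part (i) is contained in Lemma \ref{lem:reg}.

For (ii), take $\varphi=\varphi_*$ in \eqref{eq:energy} and absorb the region of large $\Lambda$. For any $N$, the remaining error is at most $C\|u\|_{\jb\xi\Lambda^{-N-1}}$. We estimate it by Lemma \ref{lem:ell} with $w'=C_\lambda\jb z^{-N}$. For large $N$ this gives
\begin{equation}\label{eq:semi}
\|u\|_{q_*}\le C_\lambda\big(\|Pu\|_{p_*}+\|u\|_{\jb z^{-N}}\big),\qquad u\in\cS .
\end{equation}
Let $\mathcal X\subseteq H(q_*)$ be the completion of $\cS$ in the norm $\|u\|_{q_*}+\|Pu\|_{p_*}$. For large $N$ the inclusion $\mathcal X\subseteq H(\jb z^{-N})$ is compact by (F1). The estimate \eqref{eq:semi} has a compact error term, so $P:\mathcal X\to H(p_*)$ has finite-dimensional kernel and closed range.

This kernel is $\cN_+$. It is contained in $\cN_+$ by case (b) of Lemma \ref{lem:reg}. Conversely, $\cN_+\subseteq H(w_*)\subseteq\mathcal X$ by case (a).

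For (iii), necessity follows from \eqref{eq:sym}. For sufficiency, let $f\in\cS$ be orthogonal to $\cN_-$. By the mirror image of the above, $P$ maps the mirrored space $\mathcal X^-$ into $H(\sigma_*^{-1/2}e^{\varphi_*})$ with closed range and kernel $\cN_-$. Hence $Pv\mapsto(f,v)$ is a well-defined bounded functional on that range. By the Hahn--Banach theorem and (F1), there is $u\in H(\sigma_*^{1/2}e^{-\varphi_*})$ with $(u,Pv)=(f,v)$ for all $v\in\cS$. Thus $Pu=f$. Since $\sigma_*\ge1/\Lambda$, case (b) of Lemma \ref{lem:reg} gives $u\in\cS_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
Take $c=\frac12$. This fixes $\kappa$, $\delta$, $K$, $l_0$ and the constants of $\varphi_*$, independently of $r$ and $\lambda$. By Lemma \ref{lem:energy} there are $N_0\ge d+1$ and $C_*$ such that \eqref{eq:energy} holds for $\varphi_*$ with constant $C_*$, whenever (H) holds with $c=\frac12$ and $r^2\varepsilon_{N_0}\le1$.

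First choose $r$ with $C_*r^{-3/8}\le\frac12$. Then choose $\varepsilon_*\le r^{-2}$ so small that the first part of Lemma \ref{lem:H} applies. Since $\Lambda\ge r$, the whole error term in \eqref{eq:energy} is absorbed:
\begin{equation}\label{eq:base}
\|u\|_{q_*}\le2C_*\|Pu\|_{p_*}\qquad\text{for all }u\in H(w_*),\ \lambda\in(0,1].
\end{equation}
By Lemma \ref{lem:reg}, this applies to every retarded $u$ with $Pu\in\cS$. Hence $\cN_+=0$, and $\cN_-=0$ by reflection. The Green's operators exist by Theorem \ref{th:fred}, and \eqref{eq:bound} follows from \eqref{eq:reg} and \eqref{eq:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
Let $u_n=\Delta_{(n)+}f$ and $P^\eta=\partial_t^2-\nabla_{\vec x}^2+1$. Each $u_n$ is smooth and vanishes for $t\ll0$. By \eqref{eq:formal}, $P^\eta u_n\in C_0^\infty$. So $u_n$ is the retarded Minkowski solution for a test function source. The spatial Fourier representation of that solution shows that all derivatives of $u_n$ are bounded.

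Let $b\in\cS$, and let $v$ be bounded together with all its derivatives. Differentiating \eqref{eq:star} in $\lambda$ and integrating by parts in $k$ shows that $L_bv$ and $R_bv$ are smooth $\cS$-valued functions of $\lambda\in\R$. The same then holds for $(P_\lambda-P^\eta)u_n$. Taylor's theorem and \eqref{eq:formal} give
\[
P_\lambda\sum_{n<N}\lambda^nu_n=f+\lambda^Nf_N(\lambda),
\]
with $f_N(\lambda)$ bounded in $\cS$. The sum on the left is retarded, so uniqueness implies
\[
\Delta_{\lambda+}f-\sum_{n<N}\lambda^nu_n=-\lambda^N\Delta_{\lambda+}f_N(\lambda).
\]
By \eqref{eq:bound} and (F2), the right-hand side is $O(\lambda^{N-k})$ in the local Sobolev space $H^k_{\rm loc}$. Apply this with $N+k$ in place of $N$; the additional terms of the sum are $O(\lambda^N)$. Since $k$ is arbitrary, the Sobolev embedding theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{OS} T. Ohl, A. Schenkel, Algebraic approach to quantum field theory on a class of noncommutative curved spacetimes, arXiv:0912.2252.
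\bibitem{SU} A. Schenkel, C. F. Uhlemann, Field theory on curved noncommutative spacetimes, SIGMA 6 (2010) 061.
\bibitem{S1} A. Schenkel, Quantum field theory on curved noncommutative spacetimes, arXiv:1101.3492.
\bibitem{S2} A. Schenkel, QFT on homothetic Killing twist deformed curved spacetimes, arXiv:1009.1090.
\bibitem{BV} M. Borris, R. Verch, Dirac field on Moyal-Minkowski spacetime and non-commutative potential scattering, arXiv:0812.0786.
\bibitem{LV} G. Lechner, R. Verch, Linear hyperbolic PDEs with non-commutative time, arXiv:1307.1780.
\bibitem{F} C. J. Fewster, Modified Green-hyperbolic operators, SIGMA 19 (2023) 057.
\bibitem{FMS} F. Finster, S. Murro, G. Schmid, The Cauchy problem for symmetric hyperbolic systems with nonlocal potentials, arXiv:2507.05004.
\bibitem{BS} D. Bigatti, L. Susskind, Magnetic fields, branes and noncommutative geometry, Phys. Rev. D 62 (2000) 066004.
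\bibitem{Gr} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Commun. Math. Phys. 132 (1990) 73.
\bibitem{Y} D. Yafaev, Radiation conditions and scattering theory for $N$-particle Hamiltonians, Commun. Math. Phys. 154 (1993) 523.
\bibitem{BVW} D. Baskin, A. Vasy, J. Wunsch, Asymptotics of radiation fields in asymptotically Minkowski space, Amer. J. Math. 137 (2015) 1293.
\bibitem{BDG} D. Baskin, M. Doll, J. Gell-Redman, The Klein-Gordon equation on asymptotically Minkowski spacetimes: causal propagators, arXiv:2409.01134.
\bibitem{RW} L. Rodino, P. Wahlberg, The Gabor wave front set, arXiv:1207.5628.
\bibitem{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, Wave Equations on Lorentzian Manifolds and Quantization, EMS, 2007.
\bibitem{GV} J. M. Gracia-Bond\'ia, J. C. V\'arilly, Algebras of distributions suitable for phase-space quantum mechanics I, J. Math. Phys. 29 (1988) 869.
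\bibitem{G1} K. Gr\"ochenig, Foundations of Time-Frequency Analysis, Birkh\"auser, 2001, Chapters 11 and 14.
\bibitem{G2} K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, Rev. Mat. Iberoam. 22 (2006) 703.
\bibitem{Z} M. Zworski, Semiclassical Analysis, AMS, 2012, Chapters 4 and 8.
\end{thebibliography}

\end{document}
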